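# Subleading Soft Theorems for Any Number of Nambu-Goldstone Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the soft theorem of the nonlinear sigma model for any number $m$ of simultaneously soft particles, through the subleading order in the soft momenta. The target space and the higher derivative operators are arbitrary, so every coset is included. At tree level, the amplitude with $n$ hard and $m$ soft particles is expressed through the $n$-point amplitude, the four-derivative couplings, and one tensor that is read off from the single soft limit. Assuming the standard expansion by regions, we extend the theorem to all loop orders. For every $m$ only two one-loop structures arise, and we compute both. For a symmetric coset, every even soft limit is an explicit operator acting on the $n$-point amplitude, and every odd soft limit is fixed by the $(n+1)$-point amplitude. The known tree-level and one-loop double soft theorems are recovered at $m=2$. We also show that the same data do not determine the next order.

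## I. Introduction

The nonlinear sigma model (NLSM) [1] is the effective field theory of Nambu-Goldstone bosons (NGB's). Its amplitudes simplify when some external momenta are scaled by a small parameter $\tau$. For a symmetric coset they vanish when one momentum is soft [2], and reduce to a flavor rotation of a lower point amplitude when two are soft [3]. Both facts are instances of geometric soft theorems, which hold for any massless scalar theory without a potential [4].

The leading order $\mathcal O(\tau^0)$ is now understood for any number of soft particles. It was obtained for ordered tree amplitudes in Ref. [5], and related to splittings of loop integrands in Ref. [6]. Following a one-loop study [7], Cohen, Hager and Helset [8] used a soft-collinear effective theory to show that the leading geometric multi-soft theorems receive no loop corrections.

Less is known at $\mathcal O(\tau)$, where higher derivative operators and loops first enter the soft factors. For two-derivative tree amplitudes, this order is known for one [9,10], two [11] and three [10] soft particles. The single and triple soft limits involve an extended theory with bi-adjoint scalars.

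Rodina and Yin [12] extended the single soft theorem to $\mathcal O(p^4)$. They also derived the tree-level double soft theorem for symmetric cosets to all derivative orders. Recently, Berean-Dutcher, Derda and Stewart [13] added the one-loop correction to the double soft theorem for $\mathrm{SU}(N)$ pions, and argued that it is one-loop exact. To our knowledge, no $\mathcal O(\tau)$ theorem is available for four or more soft particles, or for three beyond two-derivative trees.

Here we obtain the $\mathcal O(\tau)$ theorem for every $m$ and every target space, to all derivative orders. The tree-level result is Eq. (12), and its derivation is unconditional. The all-loop result is Eq. (21). It rests on the usual assumption about momentum regions, which we state in Section IV. Its $m=1$ case also gives the $\tau\ln\tau$ term of the single soft theorem at every loop order.

We use several known ideas. Generating soft pions from a classical solution goes back to Weinberg and Brown [14], and we combine this with the background field method [15,16]. Field-space Wilson lines and their power counting appear in Ref. [8]. Related subleading constructions exist for gauge theory and gravity [17], and our two collinear loops are analogues of the splitting and fusion terms of Ref. [18].

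Section II sets up the Lagrangian and the soft background. Sections III and IV derive the theorem at tree and loop level. Section V specializes to symmetric cosets, and Section VI concludes. Appendix A justifies our operator basis. Appendix B contains examples and comparisons with known results.

## II. Geometry and the amplitudes of the NLSM

### A. The Lagrangian

We work in four dimensions with signature $(+,-,-,-)$. The massless scalars $\Phi$ take values in a Riemannian manifold, and there is no potential. Flavor indices refer to an orthonormal frame.

Let $u^a_\mu$ be the components of $\partial_\mu\Phi$, and let $\nabla_\mu=\partial_\mu+A_\mu$ be the pulled-back Levi-Civita connection. Then

$$
[\nabla_\mu,\nabla_\nu]=R(u_\mu,u_\nu),\qquad \nabla_\mu u_\nu=\nabla_\nu u_\mu,\qquad R(X,Y)_{ab}\equiv R_{abcd}X^cY^d . \tag{1}
$$

In our convention the unit sphere has $R_{abcd}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}$. The general Lagrangian is

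$$
\mathcal L=\tfrac12\,u^a\!\cdot u^a+C_{abcd}\,(u^a\!\cdot u^b)(u^c\!\cdot u^d)+\cdots , \tag{2}
$$

where $C$ is symmetric within each pair of indices and under exchange of the pairs. The dots contain all terms with six or more derivatives. They also contain the terms $\varepsilon^{\mu\nu\rho\sigma}u_\mu u_\nu u_\rho u_\sigma$, which locally include the Wess-Zumino-Witten (WZW) term. All coefficients are arbitrary tensor fields on the target.

As shown in Appendix A, we may assume that every higher derivative term has at least four factors of the form $\nabla\cdots\nabla u$.

Every constant field $\phi$ is a vacuum, so the $n$-point amplitude $\mathcal M_n^{a_1\cdots a_n}(p;\phi)$ is a tensor field on the target. For a coset, it is determined by its value at one point.

We consider $n\ge4$ hard particles with momenta $p_i$ and flavors $a_i$. The $m$ soft particles have momenta $q_j=\mathcal O(\tau)$ and flavors $c_j$, and $e_j$ is the unit vector along $c_j$. All momenta are null and incoming, and $q_I\equiv\sum_{j\in I}q_j$.

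The kinematics are generic. The limits $\bar p_i=\lim_{\tau\to0}p_i$ lie away from the singularities of $\mathcal M_n$, while $p_i\cdot q_I\sim\tau$, and $q_I^2\sim\tau^2$ for $|I|\ge2$. Since $\sum_ip_i\neq0$, we fix once a smooth continuation of $\mathcal M_n$ away from momentum conservation. For a coset we choose it to be invariant. Error estimates refer to a fixed order in the loop and derivative expansions.

### B. The soft background

Introduce commuting parameters $t_j$ with $t_j^2=0$. Let $\phi(x)$ be the formal solution of the field equations whose linear term is $\sum_jt_je_je^{-iq_j\cdot x}$. Any field $X$ built from it has an expansion

$$
X(x)=\sum_{I\subset\{1,\dots,m\}}X_I\,e^{-iq_I\cdot x}\prod_{j\in I}t_j,\qquad [\![X]\!]\equiv X_{\{1,\dots,m\}} . \tag{3}
$$

The $\phi_I$ are the Berends-Giele currents. The field equation gives $q_I^2\phi_I$ in terms of smaller currents, multiplied by at least two soft momenta. By induction $\phi_I=\mathcal O(\tau^0)$, and higher derivative operators change it only at $\mathcal O(\tau^2)$. In our final formulas $\phi$ may therefore be taken to solve the two-derivative equation $\nabla\cdot u=0$.

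From now on $u$, $A$ and all tensors are evaluated on $\phi(x)$. Each $u$, each $A$ and each derivative of a soft field is $\mathcal O(\tau)$.

We write $\Phi=\exp_\phi\xi$ using the geodesic exponential map. The total action has no term linear in $\xi$. The two-derivative Lagrangian gives [16]

$$
\tfrac12\nabla\xi^a\!\cdot\!\nabla\xi^a-\tfrac12R_{acbd}\,\xi^a\xi^b\,u^c\!\cdot u^d+\tfrac23R_{abcd}\,(\nabla_\mu\xi^a)\,\xi^b\xi^c\,u^{\mu d}+\mathcal O(\xi^3u^2,\xi^4). \tag{4}
$$

The amplitude $\mathcal M_{n+m}$ is the coefficient of $t_1\cdots t_m$ in the $n$-point amplitude of $\xi$ in this background [15]. At tree level this is a regrouping of diagrams. The subtrees with only soft external legs sum to $\phi$, and passing from $\Phi-\phi$ to $\xi$ is a local field redefinition.

## III. The multi-soft theorem at $\mathcal O(p^\infty)$

A tree diagram for $\xi$ consists of $n$ external lines, each carrying any number of quadratic vertices, and a core. Every propagator in the core has at least two hard particles on each side, so it stays off shell as $\tau\to0$. We treat the two parts in turn.

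### A. The external lines

The insertions on a line of momentum $p$ sum to a solution $\xi=e^{-ip\cdot x}\chi(x)$ of the linearized field equation, where $\chi$ contains only soft momenta. A line has propagators of order $1/\tau$, so we need this equation through $\mathcal O(\tau^2)$.

At second order in $\xi$, a higher derivative operator retains at least two background factors. Its $\mathcal O(\tau^2)$ part therefore has exactly two undifferentiated $u$'s, with all other derivatives replaced by $p$. Since $p^2=0$, the only nonzero scalars of this kind are $u^c\cdot u^d$ and $(p\cdot u^c)(p\cdot u^d)$. These have two and four derivatives, so of all higher derivative couplings only $C$ contributes. We obtain

$$
\left(-2i\,p\cdot\nabla+\nabla^2+K-\Sigma\right)\chi=\mathcal O(\tau^3), \tag{5}
$$

with

$$
K_{ba}=R_{bcad}\,u^c\!\cdot u^d,\qquad \Sigma_{ba}=8\,C_{bcad}\,(p\cdot u^c)(p\cdot u^d). \tag{6}
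$$

The leading solution is parallel transport along $p$. Let $W$ solve $p\cdot\nabla W=0$ with $W_\emptyset=1$, so that

$$
W_I=\frac{1}{i\,p\cdot q_I}\sum_{\emptyset\ne J\subset I}(p\cdot A_J)\,W_{I\setminus J}=\mathcal O(\tau^0). \tag{7}
$$

The matrix $W$ is orthogonal because $A_\mu$ is antisymmetric. A hat will denote components in the frame defined by $W$. For example, $\hat u_\mu=W^Tu_\mu$ and $\hat K=W^TKW$. We also set $\rho\equiv p\cdot\hat u$.

The connection in this frame is $B_\mu\equiv W^T\nabla_\mu W$, and it obeys $p\cdot B=0$. Contracting its field strength with $p$ and using Eq. (1) gives

$$
B_\mu=\frac{1}{p\cdot\partial}\,\hat R(\rho,\hat u_\mu)=\mathcal O(\tau). \tag{8}
$$

The inverse derivative is unambiguous, since it acts only on components with $I\neq\emptyset$.

Now put $\chi=W(1+w)$, regarded as a matrix whose second index is the external flavor. Eq. (5) becomes

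$$
-2ip\cdot\partial w+\partial\cdot B+B\cdot B+\hat K-\hat\Sigma=\mathcal O(\tau^3).
$$

Hence, up to $\mathcal O(\tau^2)$,

$$
w=\frac{1}{2i\,p\cdot\partial}\left(\partial\cdot B+B\cdot B+\hat K-\hat\Sigma\right)=\mathcal O(\tau). \tag{9}
$$

We write $W_i$, $B_i$, $w_i$ and so on for these objects at $p=p_i$.

### B. The core

For the moment, absorb the phase $e^{-i(p_i-\bar p_i)\cdot x}$ into $\chi_i$. Both $\bar p_i\cdot(p_i-\bar p_i)$ and $p_i\cdot\partial w_i$ are $\mathcal O(\tau^2)$, so

$$
\bar p_i\cdot\nabla\chi_i=\mathcal O(\tau^2). \tag{10}
$$

The core can be Taylor expanded in all small momenta, which makes it a local functional of the $\chi_i$ and the background. At first order a term contains one derivative, one $A$ or one $u$.

After replacing $\partial$ by $\nabla-A$, no explicit $A$ can remain. To see this, start from a constant background and rotate the frame by an arbitrary infinitesimal $\theta(x)$. The Feynman rules are covariant, so the core is unchanged. A term linear in $A$ would change by $\partial_\mu\theta$, so its coefficient vanishes. The core is therefore

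$$
\int d^4x\,\Big[h+\sum_ih_i^\mu\,i\nabla^{(i)}_\mu+i\,u^c_\mu N^\mu_c\Big]\chi_1\cdots\chi_n+\mathcal O(\tau^2), \tag{11}
$$

where $\nabla^{(i)}$ acts on $\chi_i$. The coefficients $h$, $h_i^\mu$ and $N_c^\mu$ are tensors at $\phi(x)$ with $n$ flavor indices suppressed. They depend on the $\bar p_i$, but not on $m$ or on the soft momenta.

To find $h$ and $h_i$, take a constant background and $\chi_i\propto e^{-ik_i\cdot x}$, with $\bar p_i\cdot k_i=0$ and $\sum_ik_i=0$. Eq. (11) must then equal $\mathcal M_n(\bar p+k)$ to first order in $k$. This gives $h=\mathcal M_n$. It also shows that $h_i^\mu-\partial\mathcal M_n/\partial p_{i\mu}$ annihilates all such $k$, and is thus a combination of the constraints:

$$
h_i^\mu=\frac{\partial\mathcal M_n}{\partial p_{i\mu}}+\alpha_i\,\bar p_i^\mu+Y^\mu .
$$

The $\alpha_i$ terms are $\mathcal O(\tau^2)$ by Eq. (10). Integration by parts turns the $Y^\mu$ term into $-iu^c_\mu\nabla_cY^\mu$, which we absorb into $N$.

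We now insert the solution for the external lines. The derivatives of the phases restore $\mathcal M_n(\bar p)$ to $\mathcal M_n(p)$. The remaining derivatives give $\nabla_\mu W_i=W_iB_{i\mu}$, and the $x$ integral gives momentum conservation.

Let a hat on a hard tensor mean that it is evaluated at $\phi(x)$, with the index of leg $i$ contracted with $W_i$:

$$
\hat{\mathcal M}_n^{a_1\cdots a_n}=\mathcal M_n^{b_1\cdots b_n}(p;\phi(x))\prod_iW_i^{b_ia_i}.
$$

The tree-level multi-soft theorem is then

$$
\boxed{\;\mathcal M_{n+m}^{a_1\cdots a_nc_1\cdots c_m}=\Big[\!\!\Big[\,\hat{\mathcal M}_n^{a_1\cdots a_n}+\sum_{i}\Big(w_i^{ba_i}+iB_{i\mu}^{ba_i}\frac{\partial}{\partial p_{i\mu}}\Big)\hat{\mathcal M}_n^{a_1\cdots b\cdots a_n}+i\,u_\mu^c\hat N_c^{\mu,a_1\cdots a_n}\Big]\!\!\Big]+\mathcal O(\tau^2).\;} \tag{12}
$$

The momentum derivative acts on $\mathcal M_n$ only, and not on $W_i$. It is tangent to the mass shell because $p_i\cdot B_i=0$.

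For $m=1$ the matrices $w_i$ and $B_i$ vanish, as they are at least quadratic in $u$. Eq. (12) reduces to

$$
\mathcal M_{n+1}=\nabla_{c}\mathcal M_n+q\cdot N_c+\mathcal O(\tau^2). \tag{13}
$$

Null vectors span Minkowski space, so the single soft limit determines $N^\mu_c$ completely. No further input is needed for any $m$.

## IV. The multi-soft theorem at loop level

We use dimensional regularization in $4-2\epsilon$ dimensions. Loops then generate neither a potential nor a correction to the metric. All counterterms have four or more derivatives and are included in Eq. (2).

### A. Power counting

Let $\lambda=\tau^{1/2}$. A momentum is soft if it is $\mathcal O(\lambda^2)$. It is collinear to $p$ if it has the form $zp+k_\perp+\beta\bar n$, where $\bar n$ is a null reference vector and $(z,k_\perp,\beta)\sim(1,\lambda,\lambda^2)$. This section relies on the following standard assumption.

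> **(R)** Through $\mathcal O(\tau)$, the amplitude is given by the expansion by regions [19] in which every line is hard, soft, or collinear to one of the $p_i$, and the hard part of the graph is connected.

This is the list of regions found for the soft expansion in Ref. [20], and it is also the basis of Ref. [8]. Regions with several hard subgraphs can occur at higher loops [21]. They require at least four additional collinear lines, so we expect them to be strongly suppressed. We do not prove this, and it is part of (R).

Among momenta that are soft or collinear to $p$, a scalar product is $\mathcal O(\lambda^2)$ and an $\varepsilon$ contraction is $\mathcal O(\lambda^4)$. A collinear vertex with $\delta$ derivatives is thus $\mathcal O(\lambda^\delta)$, counting the derivatives in $u$ and $A$. A soft vertex is $\mathcal O(\lambda^{2\delta})$.

The measure and propagator of a collinear line together give $\lambda^2$, and those of a soft line give $\lambda^4$. Momentum conservation at a vertex removes one measure, giving $\lambda^{-4}$ or $\lambda^{-8}$ respectively. Sharing the factor for each line between its two ends, we find that a region is $\mathcal O(\lambda^P)$ up to logarithms, with

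$$
P=\sum_{v\ \rm coll}(\delta_v+j_v+2k_v-4)+2\sum_{v\ \rm soft}(\delta_v+k_v-4)+\sum_i(n_i-1)+2k_H . \tag{14}
$$

Here $j_v$ and $k_v$ count the collinear and soft $\xi$ legs at the vertex $v$. The numbers $n_i$ and $k_H$ count the $i$-collinear and soft lines that end on the hard part.

Every term in Eq. (14) is non-negative. Indeed $\delta_v\ge2$, a collinear vertex needs $j_v\ge2$ to conserve the large momentum, and there are no linear vertices. We need all graphs with $P\le2$.

A connected soft subgraph attached to the rest by two or more lines has $P\ge4$. If it is attached by one line, it must contain a vertex with $k_v\ge3$, and again $P\ge4$. So there are no soft $\xi$ lines at our order.

The number $L_i$ of $i$-collinear loops satisfies $2L_i=\sum_v(j_v-2)+n_i-1$, where the sum runs over the $i$-collinear vertices. Hence

$$
P=\sum_v(\delta_v-2)+2\sum_iL_i .
$$

There is thus at most one collinear loop. If there is one, the graph contains only two-derivative collinear vertices, taken at leading power. A loop through which $p_i$ does not flow is scaleless. This leaves three classes of graphs:

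- **(a)** no collinear loop;
- **(b)** a bubble between two cubic vertices on an external line;
- **(c)** a bubble between one cubic vertex and the hard part.

In each class the hard part may contain any number of loops.

Class (a) is covered by Section III. The argument there used only locality and covariance of the core, and both hold for hard loops. For a constant background and on-shell momenta all other regions are scaleless, so $h$ is the full amplitude $\mathcal M_n$. Class (a) therefore gives Eq. (12), with loop-corrected $\mathcal M_n$ and $N$.

### B. The collinear loops

In the direction $p$ we set $\xi=W\psi$, which is the usual decoupling transformation [22,8]. Since $p\cdot B=0$, all remaining quadratic vertices are suppressed by at least one power of $\lambda$. In classes (b) and (c) the $\psi$ propagators are therefore free.

The term $\xi^3u^2$ in Eq. (4) is also suppressed, so only the displayed cubic vertex matters. Define

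$$
r_{abc}(x)\equiv\hat R_{abcd}\,\rho^d,\qquad r_{abc}=-r_{bac},\qquad r_{abc}+r_{bca}+r_{cab}=0 .
$$

For incoming momentum fractions with $x_1+x_2+x_3=0$, the Feynman rule is

$$
\tfrac23\sum_{\pi\in S_3}x_{\pi(1)}\,r_{\pi(1)\pi(2)\pi(3)}=-2\,(x_2\,r_{123}+x_3\,r_{132}).
$$

A particle of flavor $a$ thus splits into flavors $b,c$ with fractions $z$ and $\bar z=1-z$ through the vertex $2v_{a;bc}$, where

$$
v_{a;bc}(z)=z\,r_{abc}+\bar z\,r_{acb}. \tag{15}
$$

The reverse process has the vertex $-2v_{a;bc}$.

The numerators depend on the loop momentum only through its fraction $z$. For a bubble of total momentum $k$, this fraction coincides with the Feynman parameter:

$$
\mu^{2\epsilon}\!\int\!\frac{d^{4-2\epsilon}l}{(2\pi)^{4-2\epsilon}}\,\frac{i}{l^2}\,\frac{i}{(k-l)^2}\,g(z)=-\frac{i}{16\pi^2}\int_0^1\!dz\,g(z)\left[\frac1{\bar\epsilon}-\ln\frac{-k^2}{\mu^2}-\ln z\bar z\right]+\mathcal O(\epsilon). \tag{16}
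$$

Here $1/\bar\epsilon=1/\epsilon-\gamma_E+\ln4\pi$, and $k^2$ carries the usual $+i0$.

Up to the splitting vertex, $\psi$ is a plane wave of momentum $p$. If that vertex carries the component $r_I$, then $k^2=2p\cdot q_I$ at leading power. We therefore introduce an operator $\ell$ on soft fields by

$$
(\ell X)_I=X_I\,\ln\frac{-2p\cdot q_I-i0}{\mu^2}.
$$

**Class (b).** The bubble is a self-energy, so it adds to $\hat\Sigma$ in Eq. (9). Including the symmetry factor $1/2$, it equals

$$
\Delta\hat\Sigma_{ba}=\frac1{8\pi^2}\int_0^1dz\;v_{b;cd}\left[\frac1{\bar\epsilon}-\ell-\ln z\bar z\right]v_{a;cd}. \tag{17}
$$

We use

$$
\int_0^1z^2dz=\tfrac13,\quad\int_0^1z\bar z\,dz=\tfrac16,\quad\int_0^1z^2\ln(z\bar z)\,dz=-\tfrac{13}{18},\quad\int_0^1z\bar z\ln(z\bar z)\,dz=-\tfrac5{18}.
$$

The pole is local and quadratic in $\rho$. It is the divergence of the forward four-point amplitude, and is removed by the counterterm for $C$. In terms of the $\overline{\rm MS}$ coupling,

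$$
\hat\Sigma_{ba}=8\,\hat C_{bcad}(\mu)\,\rho^c\rho^d+\frac1{24\pi^2}\Big[2\,r_{bcd}\big(\tfrac{13}6-\ell\big)r_{acd}+r_{bcd}\big(\tfrac53-\ell\big)r_{adc}\Big]. \tag{18}
$$

**Class (c).** The hard part is needed only at leading power, where the background enters through the value of $\phi(x)$ alone. There is no cubic vertex in a constant background. The hard part is therefore the amplitude $\mathcal M_{n+1}$, with leg $i$ replaced by a collinear pair of momenta $zp_i$ and $\bar zp_i$ and flavors $b$ and $c$. Call this $\mathcal M^{bc}_{(i)}(z)$. The graph equals

$$
-\frac{i}{16\pi^2}\int_0^1dz\;\hat{\mathcal M}^{bc}_{(i)}(z)\left[\frac1{\bar\epsilon}-\ell_i-\ln z\bar z\right]v_{i,a_i;bc}(z), \tag{19}
$$

where both $b$ and $c$ are transported with $W_i$.

In the terms without $\ell_i$, these two factors of $W_i$ cancel against those inside $v$. What remains has the form $iu^c_\mu\hat N^\mu_c$, with a coefficient independent of $m$, so we absorb it into $N$. The resulting $N$ is finite, because the renormalized $m=1$ amplitude is finite.

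In the term with $\ell_i$ we use Bose symmetry, $\mathcal M^{bc}_{(i)}(z)=\mathcal M^{cb}_{(i)}(\bar z)$. Only the first moment then enters:

$$
H_i^{a_1\cdots bc\cdots a_n}\equiv\int_0^1dz\;z\;\mathcal M_{n+1}^{a_1\cdots bc\cdots a_n}(p_1,\dots,zp_i,\bar zp_i,\dots,p_n). \tag{20}
$$

The endpoints are soft limits, where the amplitude stays finite. Singularities inside the interval are passed with the Feynman prescription.

Adding the three classes, we obtain the multi-soft theorem to all loop orders:

$$
\boxed{\begin{aligned}\mathcal M_{n+m}^{a_1\cdots a_nc_1\cdots c_m}=\Big[\!\!\Big[\,&\hat{\mathcal M}_n^{a_1\cdots a_n}+\sum_i\Big(w_i^{ba_i}+iB^{ba_i}_{i\mu}\frac{\partial}{\partial p_{i\mu}}\Big)\hat{\mathcal M}_n^{a_1\cdots b\cdots a_n}\\&+i\,u^c_\mu\hat N_c^{\mu,a_1\cdots a_n}+\frac{i}{8\pi^2}\sum_i\hat H_i^{a_1\cdots bc\cdots a_n}\,\ell_i\,r_{i,a_ibc}\Big]\!\!\Big]+o(\tau).\end{aligned}} \tag{21}
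$$

Here $W_i$, $B_i$ and $w_i$ are given by Eqs. (7)–(9), with $\hat\Sigma$ from Eq. (18). The hard tensors $\mathcal M_n$, $N$ and $H_i$ contain all loop orders, while the soft factors multiplying them are one-loop exact.

For $m=1$, with $s_i=2p_i\cdot q$, Eq. (21) reads

$$
\mathcal M_{n+1}=\nabla_c\mathcal M_n+q\cdot N_c+\frac1{16\pi^2}\sum_is_i\ln\frac{-s_i}{\mu^2}\;R_{a_ibdc}\,H_i^{a_1\cdots bd\cdots a_n}+o(\tau). \tag{22}
$$

This fixes $N(\mu)$ in terms of $\mathcal M_{n+1}$. It also shows that no higher power of $\ln\tau$ appears at this order. The $L$-loop coefficient of $\tau\ln\tau$ is given by the $(L-1)$-loop amplitude in collinear kinematics.

## V. The multi-soft theorem for symmetric cosets

### A. Even and odd soft limits

For a symmetric coset, invariant tensors are covariantly constant. We use normal coordinates and the radially transported frame, in which their components are constants. In terms of the generators $T^i_{ab}$ and decay constant $f$ of Ref. [12], the curvature is $R_{abcd}=-T^i_{ab}T^i_{cd}/f^2$. With $\mathcal TX\equiv R(X,\phi)\phi$, one has

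$$
u_\mu=\frac{\sin\sqrt{\mathcal T}}{\sqrt{\mathcal T}}\,\partial_\mu\phi,\qquad A_\mu=R\Big(\phi,\frac{1-\cos\sqrt{\mathcal T}}{\mathcal T}\,\partial_\mu\phi\Big). \tag{23}
$$

The $W_i$ lie in the unbroken group, so $\hat R=R$ and $\hat C=C$.

The two-derivative background is odd in the $t_j$. Hence $u$, $\rho$ and $r$ are odd, while $W$, $B$, $w$ and all hatted hard tensors are even. The two lines of Eq. (21) therefore separate according to the parity of $m$. This remains true in the presence of a WZW term. Below, $\bar I$ is the complement of $I$ in $\{1,\dots,m\}$.

For **even** $m$,

$$
\mathcal M_{n+m}=[\![\hat{\mathcal M}_n]\!]+\sum_i\sum_{I\ne\emptyset}\Big(w^{ba_i}_{i,I}+iB^{ba_i}_{i\mu,I}\frac{\partial}{\partial p_{i\mu}}\Big)\hat{\mathcal M}^{\cdots b\cdots}_{n,\bar I}+o(\tau). \tag{24}
$$

The factor $\hat{\mathcal M}_{n,\bar I}$ is the leading multi-soft limit for the particles in $\bar I$. The subleading factors are sums over ordered partitions $I=J\sqcup J'$:

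$$
\begin{aligned}
B_{\mu,I}&=\frac{i}{p\cdot q_I}\sum R(\rho_J,\hat u_{\mu,J'}),\\
w_I^{ba}&=\frac{1}{2p\cdot q_I}\Big\{-iq_I\cdot B_I^{ba}+\sum\Big[(B_J\cdot B_{J'})^{ba}+R_{bcad}\,\hat u^c_J\cdot\hat u^d_{J'}-\sigma^{ba}_{cd}(2p\cdot q_J)\,\rho^c_J\rho^d_{J'}\Big]\Big\}.
\end{aligned} \tag{25}
$$

All higher derivative and loop corrections to them are contained in the single function

$$
\sigma^{ba}_{cd}(s)=8C_{bcad}(\mu)+\frac1{24\pi^2}\Big[2R_{bghd}R_{aghc}\Big(\frac{13}6-\ln\frac{-s}{\mu^2}\Big)+R_{bghd}R_{ahgc}\Big(\frac53-\ln\frac{-s}{\mu^2}\Big)\Big]. \tag{26}
$$

Thus every even soft limit is universal through $\mathcal O(\tau)$. It involves no coupling beyond those already present in the double soft theorem.

For **odd** $m$,

$$
\mathcal M_{n+m}=\sum_{I\ne\emptyset}\Big[i\,u^c_{\mu,I}\,\hat N^\mu_{c,\bar I}+\frac{i}{8\pi^2}\sum_i\ln\frac{-2p_i\cdot q_I}{\mu^2}\,R_{a_ibcd}\,\rho^d_{i,I}\,\hat H^{\cdots bc\cdots}_{i,\bar I}\Big]+o(\tau). \tag{27}
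$$

At tree level only the first term is present, and $q\cdot N$ is the subleading single soft limit. Suppose this limit is given by an extended theory, as it is at $\mathcal O(p^2)$ [9] and for two choices of $\mathcal O(p^4)$ operators [12]. Then Eq. (27) expresses every odd soft limit through the same extended amplitudes.

As a simple consequence, suppose that the soft flavors commute, so that $R(e_j,e_k)=0$ for all $j,k$. This includes the case of identical flavors. The free wave is then an exact two-derivative solution, with $A=0$, $W=1$ and $B=0$. Eq. (21) is at most quadratic in the $t_j$, so for every $m\ge3$ the amplitude is $o(\tau)$. At tree level it is $\mathcal O(\tau^2)$.

### B. The next order

The same data cannot determine the $\mathcal O(\tau^2)$ term. Add the operator $(u^a\cdot u^a)^3$ to the Lagrangian. It leaves the metric, $C$, and the tree amplitudes $\mathcal M_4$ and $\mathcal M_5$ unchanged.

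For identical flavors, it adds to $\mathcal M_6$ a multiple of the sum over all pairings of the six momenta. In the double soft limit this sum is $q_{1\mu}q_{2\nu}Z^{\mu\nu}+\mathcal O(\tau^3)$, where

$$
Z^{\mu\nu}=\eta^{\mu\nu}Z_0+\sum_{i\ne j}p_i^\mu p_j^\nu\;p_k\cdot p_l,\qquad Z_0=(p_1\cdot p_2)^2+(p_1\cdot p_3)^2+(p_1\cdot p_4)^2,
$$

and $\{k,l\}$ is the complement of $\{i,j\}$. The trace is $Z^\mu{}_\mu=8Z_0\neq0$. So $\mathcal O(\tau)$ is the last order at which a theorem with these inputs can hold.

## VI. Conclusion

We have shown that, through $\mathcal O(\tau)$, the amplitude with any number of soft scalars is fixed by the target geometry, the four-derivative couplings, and the amplitudes $\mathcal M_n$ and $\mathcal M_{n+1}$. At tree level this is Eq. (12), which holds for any target and to all derivative orders. Under assumption (R), Eq. (21) extends it to all loops.

For symmetric cosets the result splits into Eqs. (24) and (27). The double soft theorems of Refs. [12,13] are the first member of the even family, and the single and triple soft theorems of Refs. [9,10] are the first members of the odd family.

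At $\mathcal O(\tau^2)$, Eq. (14) admits soft loops and two collinear loops, and Section V B shows that new hard input is required. It would be interesting to determine which logarithms remain universal at that order.

## Appendix A: Derivation details

We show that higher derivative terms with at most three factors $\nabla\cdots\nabla u$ can be eliminated.

Commuting two derivatives produces a term with more factors. So does letting a derivative act on a coefficient tensor. Modulo such terms, an operator with at most three factors is a polynomial in $x_{ij}=k_i\cdot k_j$ and $y_i=k_i^2$, in which every momentum $k_i$ appears. An $\varepsilon$ tensor cannot occur with only three momenta. A monomial containing some $y_i$ contains $\nabla\cdot u$, and we call it an equation of motion term.

Let $k$ be the total momentum, and consider terms with at least four derivatives.

- With one factor, every monomial is an equation of motion term.
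- With two factors, the only other monomials are $x_{12}^\alpha$ with $\alpha\ge2$. For these we use $x_{12}^\alpha=(k\cdot k_1-y_1)\,x_{12}^{\alpha-1}$.
- With three factors, a monomial without any $y_i$ contains two distinct $x_{ij}$, say $x_{13}x_{23}$. For these we use

$$
2x_{13}x_{23}=(k\cdot k_1-y_1)\,x_{23}+(k\cdot k_2-y_2)\,x_{13}-(k\cdot k_3-y_3)\,x_{12}.
$$

In each identity, every field remains differentiated in every term. The terms containing $k$ are therefore divergences of covariant currents, and the others are equation of motion terms.

After integration by parts, an equation of motion term with $\delta$ derivatives has the form $X_a\nabla\cdot u^a$, where $X$ has $\delta-2\ge2$ derivatives. The redefinition $\Phi\to\exp_\Phi X$ removes it, and generates only terms with at least $\delta+2$ derivatives. Induction on the number of factors, and then on $\delta$, proves the claim.

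## Appendix B: Examples in the soft theorems

### 1. Two soft particles

Consider a symmetric coset, and let $s_j=2p\cdot q_j$ and $s_+=s_1+s_2$. Eqs. (23), (7) and (25) give

$$
A_{\mu,12}=\tfrac i2(q_1-q_2)_\mu R(e_1,e_2),\qquad W_{12}=\frac{s_1-s_2}{2s_+}R(e_1,e_2),\qquad B_{\mu,12}=-i\,\frac{(s_1q_2-s_2q_1)_\mu}{s_+}R(e_1,e_2).
$$

Eq. (24) becomes $\mathcal M_{n+2}=\sum_iS_i^{ba_i}\mathcal M_n^{\cdots b\cdots}+o(\tau)$, with

$$
\begin{aligned}
S^{ba}={}&R_{bac_1c_2}\Big[\frac{s_1-s_2}{2s_+}\Big(1-\frac{2q_1\cdot q_2}{s_+}\Big)+\frac{s_1q_2-s_2q_1}{s_+}\cdot\frac{\partial}{\partial p}\Big]-\frac{q_1\cdot q_2}{s_+}\big(R_{bc_1ac_2}+R_{bc_2ac_1}\big)\\
&+\frac{s_1s_2}{4s_+}\Big[\sigma^{ba}_{c_1c_2}(s_1)+\sigma^{ba}_{c_2c_1}(s_2)\Big].
\end{aligned}
$$

At tree level this agrees with the double soft theorem of Ref. [12]. The flavor tensor used there is $\mathcal F^{(4),ac_1c_2b}=2f^2\Lambda^2(C_{bc_1ac_2}+C_{bc_2ac_1})$.

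For $\mathrm{SU}(N)$ in the normalization of Ref. [13], with generators $X^a$, the curvature is

$$
R_{abcd}=-\frac{1}{2f^2}\,\mathrm{tr}\big([X^a,X^b][X^c,X^d]\big).
$$

Of the loop terms in $S^{ba}$, only $R_{bghc_2}R_{aghc_1}$ contains $\mathrm{tr}(X^aX^{c_1}X^{c_2}X^b)$, and it does so with coefficient $N/(4f^4)$. The loop correction for this ordering is therefore

$$
\frac{N}{96\pi^2f^4}\,\frac{(p\cdot q_1)(p\cdot q_2)}{p\cdot(q_1+q_2)}\Big(\frac{13}6+\ln\frac{-\mu^2}{2p\cdot q_1}\Big).
$$

This matches Eqs. (29) and (35) of Ref. [13], including the constant. That result was derived by current algebra, so it is an independent check of Eq. (18).

### 2. Three and four soft particles

Eq. (1) and $\nabla\cdot u=0$ imply

$$
\Box u_\nu=-\partial^\mu(A_\mu u_\nu-A_\nu u_\mu)-\partial_\nu(A\cdot u).
$$

With $Q=q_1+q_2+q_3$, the third order solution is

$$
iu_{\mu,123}=\frac1{2Q^2}\sum_{\rm cyc}\Big[q_3\cdot(q_1-q_2)\,(q_3+Q)_\mu-(Q\cdot q_3)\,(q_1-q_2)_\mu\Big]R(e_1,e_2)\,e_3 .
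$$

The tree-level triple soft theorem, to all derivative orders, is then

$$
\mathcal M_{n+3}=iu^c_{\mu,123}N^\mu_c+\sum_{\rm cyc}\sum_i\frac{p_i\cdot(q_1-q_2)}{2p_i\cdot(q_1+q_2)}\,R_{ba_ic_1c_2}\;q_3\cdot N_{c_3}^{\cdots b\cdots}+\mathcal O(\tau^2).
$$

The loop logarithms at $m=3$, and the factors $B_{1234}$ and $w_{1234}$ of the four-soft theorem, follow from Eqs. (27) and (25) on inserting

$$
\hat u_{\mu,j}=-iq_{j\mu}e_j,\qquad \hat u_{\mu,123}=u_{\mu,123}+i\sum_{\rm cyc}q_{3\mu}W_{12}\,e_3 .
$$

### 3. The single soft logarithm

The calculation of class (c) also applies when the hard part is a local operator. This lets us test Eq. (22) on two-pion form factors. Take the three-sphere of radius $F$, and let $s=2p\cdot q$.

For the scalar form factor, the tree value $\delta^{bd}$ gives $H^{bd}=\delta^{bd}/2$. The relative correction is then $-s\ln(-s)/(16\pi^2F^2)$.

For the vector form factor, the tree value $T_{bd}(k_1-k_2)^\mu$ gives

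$$
H^{bd}=T_{bd}\,p^\mu\int_0^1z(2z-1)\,dz=\tfrac16T_{bd}\,p^\mu .
$$

The relative correction is then $-s\ln(-s)/(96\pi^2F^2)$. Both agree with the one-loop form factors of Ref. [23] in the chiral limit.
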